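# Change points of ergodic processes can be located as accurately as if the processes were known

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sample of length $n$ consists of finitely many long segments, each drawn from an unknown stationary ergodic process. No mixing, moment or parametric assumption is made. The best known bound on the error in locating the changes is $o(n)$. Using the marked CUSUM idea of Mohr and Selk, we reduce it to $O_P(1)$, with no tuning parameter. For independent segments we also determine the optimal risk exactly: a procedure that knows nothing about the processes attains the asymptotic minimax risk of an oracle that knows them. The same method recovers the oracle's posterior in total variation and gives asymptotically exact confidence intervals of length $O_P(1)$.

## 1. The problem and previous results

Let $\Omega=\mathbb R^{\mathbb Z}$, with shift $(Tz)_t=z_{t+1}$. Observations in any standard Borel space reduce to this case by a Borel injection into $\mathbb R$.

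**Model.** Fix $\kappa\ge1$, $\lambda>0$, and stationary ergodic laws $P_0,\dots,P_\kappa$ on $\Omega$ with $P_{i-1}\ne P_i$. We observe $Z_1,\dots,Z_n$. There are integers
$$0=\tau_0<\tau_1<\dots<\tau_{\kappa+1}=n,\qquad \tau_{i+1}-\tau_i\ge\lambda n,$$
such that the segment $(Z_t)_{\tau_i<t\le\tau_{i+1}}$ is distributed as under $P_i$. The segments may depend on one another arbitrarily. The laws may share all marginals up to some unknown finite order. How accurately can the $\tau_i$ be estimated?

**Known in this model.**

- Carlstein and Lele [4] proved consistency for one change in the one-dimensional marginal.
- Ryabko and Ryabko [17] obtained error $o(n)$ for one arbitrary change.
- Khaleghi and Ryabko obtained error $o(n)$ for known $\kappa$ [10]. For unknown $\kappa$ and known $\lambda$, they gave a ranked list whose first $\kappa$ entries have error $o(n)$ [9].

A list is the natural output because $\kappa$ cannot be estimated consistently; see the monograph [16]. This literature treats rates as unavailable, because the ergodic theorem has no rate.

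**Known under stronger assumptions.** Error $O_P(1)$ is known for independent data [7], and under quantitative conditions on variances, correlations or mixing [11, 3, 14]. More recent nonparametric methods [8, 12, 13] also assume independence or quantitative weak dependence. Efficient estimation with unknown distributions was studied by Ritov [15] for independent data. Conformal confidence sets [6] require exchangeable segments.

For general ergodic processes I know of no bound better than $o(n)$, no efficiency theorem, and no confidence interval of bounded length. This account is from memory, as I could not search the literature. The proofs below use only Birkhoff's theorem and standard measure theory.

## 2. New results

**Theorem 1 (bounded error).** There is a procedure, using only the data, that outputs a ranked list with the following property. If $\hat\tau_1<\dots<\hat\tau_\kappa$ are its first $\kappa$ entries in increasing order, then
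$$\lim_{x\to\infty}\ \sup\ \mathbb P\Big(\max_i|\hat\tau_i-\tau_i|>x\Big)=0 .$$
The supremum is over all $n$, all admissible change points, and all joint laws of the segments.

To state the optimal risk, fix $1\le i\le\kappa$ and write $\tau=\tau_i$, $P=P_{i-1}$, $Q=P_i$. For $x,y\in\Omega$, the *splice* $x\star y$ equals $x_t$ at times $t\le0$ and $y_t$ at times $t\ge1$.

Let $(X,Y)\sim P\otimes Q$, and let $\mu_k$ be the law of $T^{-k}(X\star Y)$, which has its change after time $k$. We show in Section 4 that $\nu=\sum_{k\in\mathbb Z}\mu_k$ is $\sigma$-finite. Put
$$\pi_k=d\mu_k/d\nu .$$
Thus $\pi=(\pi_k)$ is the flat-prior posterior of an oracle that knows $P$ and $Q$ and sees infinitely many observations on both sides.

If the segments are independent, then on an enlarged probability space there is $Z^*\sim\mu_0$ with $Z^*_t=Z_{\tau+t}$ whenever $\tau_{i-1}<\tau+t\le\tau_{i+1}$. For a loss $\ell:\mathbb Z\to[0,1]$, put
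$$b_\ell(z)=\inf_{x\in\mathbb Z}\sum_k\ell(x-k)\pi_k(z),\qquad \mathcal R_\ell=\mathbb E\,b_\ell(Z^*).$$

**Theorem 2 (oracle optimality).** Suppose the segments are independent. The procedures below use only the data, $\hat\tau_i$, and the chosen $\ell$ or $\alpha$. Limits as $n\to\infty$ are uniform over admissible change points.

(a) For every $\ell$ there is a randomised estimator $\tilde\tau$ with $\mathbb E\,\ell(\tilde\tau-\tau)\to\mathcal R_\ell$.

(b) This risk is optimal. Let $\tau$ range over $m$ consecutive values, with the other change points fixed. Every estimator, even one that knows the laws and the other change points, has average risk at least $\mathcal R_\ell-\eta_m$. Here $\eta_m$ depends only on $m,P,Q$, and $\eta_m\to0$ as $m\to\infty$.

(c) There is an estimated probability vector $\hat\Pi$ with $\mathbb E\sum_k|\hat\Pi(\tau+k)-\pi_k(Z^*)|\to0$.

(d) For $\alpha\in(0,1)$ there is a randomised interval $\hat I$ of length $O_P(1)$ with $\mathbb P(\tau\in\hat I)\to1-\alpha$.

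For example, with $\ell(k)=1\{k\neq0\}$, the change is found *exactly* with limiting probability $\mathbb E\max_k\pi_k(Z^*)>0$, and this is the best possible value.

**Theorem 3 (sharpness of Theorem 1).** The following hold even for estimators that know the laws.

(a) For every positive sequence $\epsilon_k\to0$ there are distinct binary stationary ergodic $P,Q$ with this property. For $\kappa=1$, all large $k$, and any two admissible locations $2k$ apart, every estimator errs by at least $k$ with probability at least $\epsilon_k$ at one of the two locations.

(b) For every integer sequence $1\le d_n=o(n)$ there are distinct binary stationary ergodic $P,Q$ and samples with segment laws $P,Q,P$ and middle length $d_n$, such that every estimator $\check\tau$ satisfies
$$\limsup_n\ \max_{n/5\le\tau_1\le4n/5}\mathbb P(|\check\tau-\tau_1|\ge n/10)\ge\tfrac12 .$$

Part (a), with $k$ proportional to $n$, shows that $o(n)$ is the best general bound on the *expected* error, although the error is bounded in probability. Part (b) shows that linear spacing cannot be weakened in general.

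**Origin of the ideas.** Mohr and Selk [14] detect a nonparametric change through partial sums marked by a determining class of indicators. The mean path is piecewise linear. A triangle inequality, following [3], then reduces localisation to controlling noise increments that start at the change point. They control these increments by mixing inequalities. Our starting point is that Birkhoff's theorem suffices, because only finitely many starting points are involved.

For Theorem 2 we cannot plug in estimated likelihoods, since even a marginal density cannot be estimated for all ergodic processes [1]. Instead we show that soft maxima of the same marked sums approximate every equivariant rule (Lemma 6). We choose among them using artificial changes, made by deleting blocks of data (Lemma 5).

We also borrow binary segmentation [18], exponential weights [5], Hunt–Stein averaging, and the use of stationarity to convert regret into risk, familiar from universal prediction [2].

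## 3. Proof of Theorem 1

A *mark* is a function $z\mapsto\prod_{t\in F}1\{z_t\le x_t\}$, where $F\subset\mathbb Z$ is finite, possibly empty, and $x_t\in\mathbb Q$. The marks are closed under products and generate the Borel $\sigma$-field, so their expectations determine a law.

Enumerate them as $\phi_1,\phi_2,\dots$, and choose integers $r_j\ge1$ such that $\phi_j$ depends only on coordinates $|t|\le r_j$. Extend the data by zeros to an element $Z\in\Omega$, and set
$$\phi=\Big(\frac{\phi_j}{jr_j}\Big)_{j\ge1},\qquad S_k=\sum_{t=1}^k\phi(T^tZ),\qquad \psi_k=1+\frac{k(n-k)}{n^2}\qquad(0\le k\le n).$$
In this section $\|\cdot\|$ is the supremum norm. For $\{0,n\}\subset A\subset\{0,\dots,n\}$, let $S^A$ be the piecewise linear interpolation of $S$ at the points of $A$.

**Procedure.** Start with $A_0=\{0,n\}$. The next list entry $\hat k_{s+1}$ is the smallest maximiser, over $k\notin A_s$, of
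$$\|S_k-S_k^{A_s}\|/\psi_k .$$
Put $A_{s+1}=A_s\cup\{\hat k_{s+1}\}$ and repeat.

For the analysis, put
$$m_i=\int\phi\,dP_i,\qquad \Delta=\min_i\|m_i-m_{i-1}\|\in(0,1],\qquad \delta=\frac{\lambda\Delta}{16},\qquad \varepsilon=\frac{\lambda\delta}{12}.$$
Write $S=M+W$, where $M_0=0$ and $M$ has slope $m_i$ on $[\tau_i,\tau_{i+1}]$. Let $\Gamma=\{\tau_0,\dots,\tau_{\kappa+1}\}$ and
$$C=\max_{0\le i\le\kappa}\ \max_{e\in\{\tau_i,\tau_{i+1}\}}\ \max_{\tau_i\le k\le\tau_{i+1}}\big(\|W_k-W_e\|-\varepsilon|k-e|\big)\ \ge0 .$$

**Lemma 1.** $C$ is tight, uniformly over $n$, the change points and the joint law of the segments.

*Proof.* Extend segment $i$ to a process $X\sim P_i$. Within the segment, $\phi_j(T^tZ)\ne\phi_j(T^tX)$ for at most $2r_j$ values of $t$. So replacing $Z$ by $X$ changes any sum of $\phi(T^tZ)$ over part of the segment by at most $2$ in norm.

Apply Birkhoff's theorem to each coordinate, for $T$ and for $T^{-1}$. Coordinate $j$ lies in $[0,1/j]$, so the convergence holds in norm. Hence
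$$\zeta_i^\pm=\sup_{l\ge0}\Big(\Big\|\sum_{t=1}^l\big(\phi(T^{\pm t}X)-m_i\big)\Big\|-\varepsilon l\Big)<\infty\quad\text{a.s.}$$
By stationarity, each of the $2(\kappa+1)$ innermost maxima in $C$ is stochastically dominated by one of the variables $2+\zeta_i^\pm$. Their laws depend only on $P_i$ and $\varepsilon$. A union bound finishes the proof. ∎

**Lemma 2.** Let $n\ge4/\lambda$, $\{0,n\}\subset A$ and $|A|\le\kappa+1$. Suppose every point of $A$ is within distance $D$ of $\Gamma$, and $C+D\le\delta n/4$. Then every maximiser $\hat k$ of $\|S_k-S_k^A\|/\psi_k$ satisfies
$$\operatorname{dist}(\hat k,A)\ge\delta n/2,\qquad \operatorname{dist}(\hat k,\Gamma)\le4D+3C/\varepsilon .$$

*Proof.* Put $R=S-S^A$ and $G=\max_k\|R_k\|/\psi_k$. Note that $D\le\lambda n/4$ and $\varepsilon\le\Delta/8$.

*The maximum is large.* Each point of $A$ is within $D$ of exactly one point of $\Gamma$. Since $|A|<|\Gamma|$, some $\tau_i$ has no point of $A$ within distance $D$, and necessarily $1\le i\le\kappa$.

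Let $l=\lceil\lambda n/2\rceil\le\lambda n-D$. Then $S^A$ is affine on $[\tau_i-l,\tau_i+l]$, so
$$4\max_k\|R_k\|\ge\|R_{\tau_i+l}-2R_{\tau_i}+R_{\tau_i-l}\|\ge l(\Delta-2\varepsilon)-2C\ge5\delta n .$$
As $1\le\psi\le5/4$, we get $\|R_{\hat k}\|\ge G\ge\delta n$. The path $R$ is $2$-Lipschitz and vanishes on $A$. This gives the first claim.

*The maximiser is near a change.* Assume $\hat k\notin\Gamma$. Let $a<\hat k<b$ be its neighbours in $A\cup\Gamma$, so that $[a,b]\subset[\tau_j,\tau_{j+1}]$ for some $j$.

If $a$ were within $D$ of $\tau_{j+1}$, then $a\in A$ and $\hat k-a\le D$, contradicting the first claim. So $a-\tau_j\le D$. Likewise $\tau_{j+1}-b\le D$. Hence $b-a\ge\lambda n/2$.

Put $x=\hat k-a$ and $y=b-\hat k$. For a sequence $F$, let
$$\mathcal BF=F_{\hat k}-\frac{y}{x+y}F_a-\frac{x}{x+y}F_b .$$
Both $M$ and $S^A$ are affine on $[a,b]$, so $\mathcal BR=\mathcal BW$. Also $\mathcal B\psi=xy/n^2$. We have $\|R_k\|\le G\psi_k$ for all $k$, with equality at $\hat k$. The triangle inequality and $\max(x,y)\ge\lambda n/4$ therefore give
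$$\|\mathcal BW\|\ge G\,\mathcal B\psi\ge\delta xy/n\ge3\varepsilon\min(x,y).\tag{1}$$

Suppose $x\le y$; the other case is symmetric. Comparing $W_k$ and $W_a$ with $W_{\tau_j}$ gives
$$\|W_k-W_a\|\le\varepsilon(k-a)+2(\varepsilon D+C)\qquad(a\le k\le b).$$
Since $\mathcal BW=(W_{\hat k}-W_a)-\frac{x}{x+y}(W_b-W_a)$, it follows that $\|\mathcal BW\|\le2\varepsilon x+3(\varepsilon D+C)$. With (1), this gives $x\le3D+3C/\varepsilon$. Finally, $\hat k-\tau_j\le x+D$. ∎

*Proof of Theorem 1.* We may assume $n\ge4/\lambda$. Suppose first that $4^\kappa C/\varepsilon<\delta n/4$. By Lemma 2 and induction on $s\le\kappa$, the points of $A_s$ are at least $\delta n/2$ apart, and each lies within $D_s=(4^s-1)C/\varepsilon$ of $\Gamma$.

Since $2D_\kappa<\delta n/2$ and $|A_\kappa|=|\Gamma|$, the nearest-point map from $A_\kappa$ to $\Gamma$ is an increasing bijection. So the error is at most $D_\kappa$.

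In the remaining case, the error is at most $n\le4^{\kappa+1}C/(\varepsilon\delta)$. Thus in both cases
$$\max_i|\hat\tau_i-\tau_i|\le\frac{4^{\kappa+1}}{\varepsilon\delta}\,C ,\tag{2}$$
and Lemma 1 applies. ∎

**Remark.** Since $C\le2\max_k\|W_k\|$, inequality (2) also gives almost sure error $o(n)$ when the segments are initial pieces of fixed realisations.

## 4. The oracle and the lower bound

Let $\mathcal V$ be the set of rational linear combinations of marks. It is a countable, shift-invariant algebra of bounded functions, each depending on finitely many coordinates. For $v\in\mathcal V$ define the two-sided marked sum by
$$V_0^v=0,\qquad V_k^v(z)-V_{k-1}^v(z)=v(T^kz)\quad(k\in\mathbb Z).$$
Then $V_l^v(T^kz)=V_{k+l}^v(z)-V_k^v(z)$.

Since $P\neq Q$, there is $v_*\in\mathcal V$ with $\int v_*\,dP>0>\int v_*\,dQ$. Write $V^*=V^{v_*}$. By Birkhoff's theorem, the invariant set
$$\Omega_0=\Big\{z:\limsup_{|k|\to\infty}V_k^*(z)/|k|<0\Big\}\tag{3}$$
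has full measure under every $\mu_k$.

On $\Omega_0$, let $a(z)$ be the smallest maximiser of $k\mapsto V_k^*(z)$. Then $a(T^kz)=a(z)-k$, so
$$\nu(a=l)=\sum_k\mu_0(a=l-k)=1\quad\text{for every }l.$$
Thus $\nu$ is $\sigma$-finite. It is also $T$-invariant, so we may take $0\le\pi_0\le1$ and $\pi_k=\pi_0\circ T^k$. Removing an invariant null set from $\Omega_0$, we may assume $\sum_k\pi_k=1$ there.

**Lemma 3 (mass transport).** For measurable $f\ge0$,
$$\mathbb Ef(Z^*)=\mathbb E\sum_k\pi_k(Z^*)f(T^kZ^*).$$

*Proof.* By invariance of $\nu$, the right side is
$$\sum_k\int\pi_0\,\pi_k\,(f\circ T^k)\,d\nu=\sum_k\int\pi_{-k}\,\pi_0\,f\,d\nu=\int f\,d\mu_0 .\qquad∎$$

*Proof of Theorem 2(b).* When $\tau=k$, the two adjacent segments are a restriction of a sequence with law $\mu_k$. The other segments act as independent randomisation. Conditioning on all randomisation, it suffices to treat measurable estimators $d:\Omega\to\mathbb Z$.

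Let $J$ be the set of $m$ values, and write $\pi(J)=\sum_{k\in J}\pi_k$. The function $\sum_{k\in J}\pi_k\ell(d-k)$ is nonnegative and at least $b_\ell-\pi(J^c)$. It is therefore at least $\pi(J)\big(b_\ell-\pi(J^c)\big)$. Integrating against $\nu$ gives
$$\frac1m\sum_{k\in J}\int\ell(d-k)\,d\mu_k\ge\frac1m\sum_{k\in J}\int\big(b_\ell-\pi(J^c)\big)\,d\mu_k=\mathcal R_\ell-\mathbb E\sum_l\pi_l(Z^*)\min\Big(1,\frac{|l|}m\Big).$$
The equality uses $b_\ell\circ T=b_\ell$ and $\#\{k\in J:k+l\notin J\}=\min(m,|l|)$. The last term defines $\eta_m$, and it tends to zero by dominated convergence. ∎

## 5. Learning from artificial changes

Let $\mathcal P$ be the set of probability vectors on $\mathbb Z$, let $e_k$ be the unit mass at $k$, and put $(\theta^cq)(k)=q(k+c)$. A *score* is a convex function $\Lambda:\mathcal P\to[0,1]$ that is $1$-Lipschitz for $\|\cdot\|_1$. It is the cost of reporting $q$ when the change is at $0$. We use two scores:
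$$\Lambda_\ell(q)=\sum_k\ell(k)q(k),\qquad \Lambda_B(q)=\tfrac12\|q-e_0\|_2^2 .$$

Fix a score $\Lambda$ and an integer $h\ge2$, and put $\beta=\sqrt h$. Given a sequence $z$ and a preliminary location $c$, we construct $\Pi_h(z;c)\in\mathcal P$ in three steps.

**Step 1: candidate rules.** Enumerate $\mathcal V$ as $v_1,v_2,\dots$, inserting copies of $0$ so that $v_j$ depends only on coordinates $|t|\le j$. For a finite integer interval $I$, let $q_j^I(z)$ be the probability vector on $I$ proportional to $\exp V_k^{v_j}(z)$. For $j\le h$ set
$$g_j(z;c)=\frac1h\sum_{u=1}^hq_j^{[c+u-2h,\;c+u+h]}(z).$$
Each window contains $[c-h,c+h]$, and $g_j(z;c)$ depends only on coordinates $|t-c|\le3h$.

**Step 2: evaluation on splices.** Let $\sigma$ be the uniform law on $\{0,\dots,h-1\}^2$, and define the law
$$K=\frac1h\sum_{m\ge0}\Big(1-\frac1h\Big)^m\sigma^{*m}$$
on $\mathbb Z^2$. It is supported on pairs $s,t\ge0$, and
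$$K=\tfrac1h\,1_{\{(0,0)\}}+\big(1-\tfrac1h\big)\,\sigma*K,\qquad \sum_{s,t}(s+t)K(s,t)=(h-1)^2 .\tag{4}$$
Define
$$L_j(z;c)=\sum_{s,t}K(s,t)\,\Lambda\Big(g_j\big(T^{c-s}z\star T^{c+t}z;\,0\big)\Big).$$
In words, we delete the observations in $(c-s,c+t]$, join the two remaining pieces, and score rule $j$ on finding the join.

**Step 3: aggregation.** For $x\in\mathbb R^h$ let $w_j(x)=e^{-\beta x_j}/\sum_{l\le h}e^{-\beta x_l}$. With $L=(L_j)_{j\le h}$, put
$$\Pi_h(z;c)=\sum_{j\le h}w_j\big(L(z;c)\big)\,g_j(z;c).$$
Every step commutes with shifts, so
$$\theta^c\,\Pi_h(z;c)=\Pi_h(T^cz;0).\tag{5}$$

**Lemma 4 (stability).** For all $z,c,c'$,
$$\|\Pi_h(z;c)-\Pi_h(z;c')\|_1\le14|c-c'|/\sqrt h .$$
If $z$ and $z'$ agree on $[-r,r]$, where $r\ge6h$, then
$$\|\Pi_h(z;0)-\Pi_h(z';0)\|_1\le4h^{5/2}/r .$$

*Proof.* The derivative of $w_j$ in direction $y$ is $-\beta w_j(y_j-\langle w,y\rangle)$. Hence
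$$\|w(x)-w(x')\|_1\le2\beta\|x-x'\|_\infty .\tag{6}$$

Replacing $c$ by $c+1$ exchanges one of the $h$ windows, so $g_j$ moves by at most $2/h$. In $L_j$ it has the effect of replacing $K(s,t)$ by $K(s+1,t-1)$. This translation moves $\sigma$ by at most $4/h$ in $\|\cdot\|_1$, and so by (4) it moves $K$ by at most $6/h$. Thus $\Pi_h$ moves by at most $12\beta/h+2/h\le14/\sqrt h$.

For the second claim, $g_j(z;0)=g_j(z';0)$, and the terms of $L_j$ with $s+t\le r/2$ agree. By (4) and Markov's inequality, the other terms have total weight at most $2h^2/r$. Now apply (6). ∎

The next inequality has an explicit error term, although it assumes nothing about the speed of ergodic convergence.

**Lemma 5 (oracle inequality).**
$$\mathbb E\,\Lambda\big(\Pi_h(Z^*;0)\big)\le\min_{j\le h}\mathbb E\,\Lambda\big(g_j(Z^*;0)\big)+\frac{\log h}{\sqrt h}.$$

*Proof.* Realise $Z^*=X\star Y$ with $(X,Y)\sim P\otimes Q$. The maps $\Theta_{(s,t)}(x,y)=(T^{-s}x,T^ty)$ form an action of $\mathbb Z^2$ that preserves $P\otimes Q$. For $s,t\ge0$,
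$$T^{-s}Z^*\star T^tZ^*=T^{-s}X\star T^tY .$$
Define $F(x,y)\in[0,1]^h$ by $F_j=\Lambda(g_j(x\star y;0))$. As a function of $(X,Y)$, the vector $L=L(Z^*;0)$ equals $\sum_uK(u)\,F\circ\Theta_u$. Hence $\mathbb EL_j=\mathbb EF_j$. The first identity in (4) gives
$$L-F=(h-1)\sum_u\sigma(u)\,(L\circ\Theta_u-L).\tag{7}$$

The function $\Phi(x)=-\beta^{-1}\log\big(h^{-1}\sum_je^{-\beta x_j}\big)$ is concave with gradient $w(x)$. Therefore
$$\langle w(L),\,L\circ\Theta_u-L\rangle\ge\Phi(L)\circ\Theta_u-\Phi(L).$$
The right side has mean zero. By (7),
$$\mathbb E\langle w(L),F\rangle\le\mathbb E\langle w(L),L\rangle .$$

Concavity and $\Phi(0)=0$ give $\langle w(L),L\rangle\le\Phi(L)$. Also $\Phi(L)\le L_j+\beta^{-1}\log h$ for every $j$. Finally, convexity of $\Lambda$ gives $\Lambda(\Pi_h(Z^*;0))\le\langle w(L),F\rangle$. Taking expectations and combining these inequalities proves the lemma. ∎

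An *equivariant rule* is a sequence $\rho=(\rho_k)$ with $\rho_k=\rho_0\circ T^k$, where $\rho_0:\Omega\to[0,1]$ is measurable and $\sum_k\rho_k(Z^*)=1$ almost surely. The posterior $\pi$ is an example.

**Lemma 6 (approximation).** For every equivariant rule $\rho$,
$$\inf_j\ \limsup_{h\to\infty}\ \mathbb E\|g_j(Z^*;0)-\rho(Z^*)\|_1=0 .$$

*Proof.* The sets whose indicators lie in $\mathcal V$ form an algebra generating the Borel $\sigma$-field. By approximation with simple functions over this algebra, there are $f_m\in\mathcal V$ with $f_m\le0$ and $e^{f_m}\to\rho_0$ almost everywhere for the finite measure $\sum_k2^{-|k|}\mu_k$. Since $T^kZ^*\sim\mu_{-k}$, almost surely
$$e^{f_m(T^kZ^*)}\to\rho_k(Z^*)\quad\text{for all }k.$$

For rational $\gamma\in(0,1]$, the function $v=\gamma v_*+f_m-f_m\circ T^{-1}$ lies in $\mathcal V$, so it equals some $v_j$. Its marked sum telescopes:
$$V_k^v(z)=\gamma V_k^*(z)+f_m(T^kz)-f_m(z).$$
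The last term does not depend on $k$ and disappears on normalisation. Write $N(x)=x/\|x\|_1$. Almost surely at $z=Z^*$, we have the following successive limits in $\|\cdot\|_1$:
$$g_j(z;0)\xrightarrow[h\to\infty]{}N\Big(\big(e^{\gamma V_k^*+f_m\circ T^k}\big)_k\Big)\xrightarrow[m\to\infty]{}N\Big(\big(e^{\gamma V_k^*}\rho_k\big)_k\Big)\xrightarrow[\gamma\to0]{}\rho .$$
Each follows from dominated convergence for series. For the first two, the dominating sequence is $e^{\gamma V_k^*}$, which is summable by (3). For the third, it is $\rho_k\exp(\max_lV_l^*)$.

All distances are at most $2$, so the limits also hold in mean. Choose $\gamma$ small and then $m$ large. ∎

Since $\Lambda$ is Lipschitz, Lemmas 5 and 6 give
$$\limsup_{h\to\infty}\mathbb E\,\Lambda\big(\Pi_h(Z^*;0)\big)\le\mathbb E\,\Lambda\big(\rho(Z^*)\big)\quad\text{for every equivariant rule }\rho.\tag{8}$$

## 6. Proof of Theorem 2(a), (c) and (d)

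Set $h=\lceil n^{1/3}\rceil$. Our estimate is
$$\hat\Pi=\Pi_h(Z;\hat\tau_i).$$
Abbreviate $\Pi^*=\Pi_h(Z^*;0)$ and $\pi=\pi(Z^*)$. The sequences $T^\tau Z$ and $Z^*$ agree on $|t|\le\lambda n-1$. By (5) and Lemma 4, for large $n$,
$$\|\theta^\tau\hat\Pi-\Pi^*\|_1\le\frac{14|\hat\tau_i-\tau|}{\sqrt h}+\frac{4h^{5/2}}{\lambda n-1}.$$
The left side is at most $2$, so Theorem 1 gives
$$\mathbb E\|\theta^\tau\hat\Pi-\Pi^*\|_1\to0\tag{9}$$
uniformly over the change points. A preliminary error bound of $o(n)$ would not suffice here. The law of $(\Pi^*,\pi)$ does not depend on the change points, so all limits below are uniform too.

Apply Lemma 3 to $f=\Lambda(\Pi_h(\cdot\,;0))$. By (5) and Lemma 4, $f(T^kZ^*)$ differs from $\Lambda(\theta^k\Pi^*)$ by at most $\min(1,14|k|/\sqrt h)$. Dominated convergence gives
$$\mathbb E\,\Lambda(\Pi^*)=\mathbb E\sum_k\pi_k\,\Lambda(\theta^k\Pi^*)+o(1).\tag{10}$$

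**Part (a).** Use $\Lambda=\Lambda_\ell$ and draw $\tilde\tau$ from $\hat\Pi$. By (9),
$$\mathbb E\,\ell(\tilde\tau-\tau)=\mathbb E\,\Lambda_\ell(\Pi^*)+o(1).$$
The sum in (10) equals $\sum_x\Pi^*(x)\sum_k\pi_k\ell(x-k)\ge b_\ell(Z^*)$. So the lower limit of the risk is at least $\mathcal R_\ell$.

For the upper limit, fix $\eta>0$. For $z\in\Omega_0$, let $d(z)$ be the first $x$ in the order $a(z),a(z)+1,a(z)-1,\dots$ with
$$\sum_k\ell(x-k)\pi_k(z)\le b_\ell(z)+\eta .$$
Then $d(T^kz)=d(z)-k$, so $\rho(z)=e_{d(z)}$ defines an equivariant rule. By Lemma 3,
$$\mathbb E\,\Lambda_\ell(\rho(Z^*))=\mathbb E\,\ell(d(Z^*))=\mathbb E\sum_k\pi_k\,\ell(d(Z^*)-k)\le\mathcal R_\ell+\eta .$$
Apply (8) and let $\eta\to0$.

**Part (c).** Use $\Lambda=\Lambda_B$. For every $q\in\mathcal P$,
$$\sum_k\pi_k\Lambda_B(\theta^kq)=\tfrac12\sum_k\pi_k\|q-e_k\|_2^2=\tfrac12\|q-\pi\|_2^2+\tfrac12\big(1-\|\pi\|_2^2\big).$$
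With $q=\pi$, Lemma 3 gives $\mathbb E\Lambda_B(\pi)=\frac12\mathbb E(1-\|\pi\|_2^2)$. With $q=\Pi^*$, equation (10) then gives
$$\mathbb E\Lambda_B(\Pi^*)=\mathbb E\Lambda_B(\pi)+\tfrac12\mathbb E\|\Pi^*-\pi\|_2^2+o(1).$$
By (8) with $\rho=\pi$, we conclude that $\mathbb E\|\Pi^*-\pi\|_2^2\to0$. Next,
$$\mathbb E\|\Pi^*-\pi\|_1=2\sum_k\mathbb E\big(\pi_k-\Pi^*(k)\big)_+ .$$
Each summand tends to zero and is at most $\mathbb E\pi_k$, which is summable. So the sum tends to zero, and (9) proves (c).

**Part (d).** Take $\hat\Pi$ from (c), and let $U$ be an independent uniform variable on $[0,1]$. Put
$$H_q(k)=\sum_{l<k}q(l)+Uq(k),\qquad \hat I=\{k:\alpha/2\le H_{\hat\Pi}(k)\le1-\alpha/2\}.$$
Since $H_q$ is nondecreasing, $\hat I$ is an interval, possibly empty. By Lemma 3, for $x\in[0,1]$,
$$\mathbb P(H_\pi(0)\le x)=\mathbb E\sum_k\pi_k\,\mathbb P\big(H_\pi(k)\le x\mid Z^*\big)=x .$$
The last equality holds because, given $Z^*$, the variable $H_\pi(k)$ is uniform on an interval of length $\pi_k$, and these intervals partition $[0,1]$ up to a null set.

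By (c), $H_{\hat\Pi}(\tau)-H_\pi(0)\to0$ in probability. Hence the coverage tends to $1-\alpha$.

Finally, $\hat I\subset[\tau-r,\tau+r]$ whenever $\hat\Pi$ gives that interval mass greater than $1-\alpha/2$. By (c), the lower limit of the probability of this event tends to $1$ as $r\to\infty$. So the length is $O_P(1)$. ∎

## 7. Proof of Theorem 3

Take positive integers $l_m$ and probabilities $p_m$, for $m\ge1$, with $\sum_ml_mp_m\le1/2$. Let $\xi_{s,m}$, $s\in\mathbb Z$, be independent Bernoulli$(p_m)$ variables. Put $X_t=0$ if $t\in(s,s+l_m]$ for some $(s,m)$ with $\xi_{s,m}=1$, and $X_t=1$ otherwise.

The law $P$ of $X$ is stationary and ergodic, being a factor of an i.i.d. sequence. Let $Q$ be the point mass at the zero sequence. Since $\mathbb P(X_0=0)\le1/2$, we have $P\ne Q$.

**Part (a).** Choose $l_m$ strictly increasing, with $\epsilon_k\le2^{-m-5}$ whenever $4k>l_m$. Put $p_m=2^{-m-1}/l_m$.

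Given $k>l_1/4$, take $m$ with $l_{m-1}<4k\le l_m$. At least $l_m/2$ of the intervals $(s,s+l_m]$ contain $(0,2k]$. So the word $0^{2k}$ has probability
$$P(0^{2k})\ge1-\exp(-2^{-m-2})\ge2^{-m-3}\ge2\epsilon_k .$$

For $x\in\{0,1\}^\tau$, the sample $x0\cdots0$ has probability $P(x)$ if the change is at $\tau$. It has probability $P(x0^{2k})\le P(x)$ if the change is at $\tau+2k$. Summing over $x$, the two sample laws have common mass at least $2\epsilon_k$.

Every estimate is at distance at least $k$ from one of the two locations. So the two error probabilities sum to at least $2\epsilon_k$.

**Part (b).** Choose increasing $n_m$ with $m\,d_{n_m}/n_m\le2^{-m-1}$. Put $l_m=d_{n_m}$ and $p_m=m/n_m$. Form the sample by overwriting $X$ with zeros on $(\tau_1,\tau_1+d_n]$. Its segments have laws $P,Q,P$. The outer two may be dependent, as Theorem 1 allows.

For $n=n_m$, this overwriting is the same as setting $\xi_{\tau_1,m}=1$. If $\tau_1$ is uniform on a set $J$, the modified array has density
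$$\frac1{|J|p_m}\sum_{s\in J}\xi_{s,m}$$
with respect to the original array. This density has mean $1$ and variance at most $1/(|J|p_m)$.

Take $J$ to be the integers in $[n/5,2n/5]$, and then those in $[3n/5,4n/5]$. In both cases the variance is $O(1/m)$, so the two resulting sample laws are at total variation distance $o(1)$. An estimate with error less than $n/10$ identifies which set was used. Hence the two average error probabilities sum to at least $1-o(1)$. ∎

## 8. Scope

The limits hold for every fixed choice of the laws. They are not uniform over all ergodic laws, and Theorem 3(a) rules out a uniform tail bound. Theorem 2 assumes independent segments, so that the laws determine the oracle's experiment; Theorem 1 does not. The procedure of Section 5 is explicit, but I make no claim about its performance at practical sample sizes.
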